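\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\aut}{\operatorname{Aut}^+(Q,\Z^n)}
\newcommand{\modtheta}{\widehat{\widehat{\Theta}}{}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Indefinite Theta Series with Polynomials: A Short Proof]{A Short Proof of the Modularity of Theta Series\\ of Signature $(n-1,1)$ with Polynomials}
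\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Roehrig and Zwegers on theta series of signature $(n-1,1)$ with homogeneous polynomials.
We write the summand of the completed series as an integral of first-order operators applied to a Gaussian, which yields both its decay and its Fourier transform.
Vanishing at the cusps follows from the trivial estimate for the series.
Neither the theorem of Vign\'eras nor the modularity of any other theta function is used.
\end{abstract}

\maketitle

\section{Introduction}

For a positive definite integral quadratic form $Q$ on $\Z^n$ and a spherical polynomial $f$ of degree $d$, the series
\[\sum_{\ell\in\Z^n}f(\ell)\,q^{Q(\ell)}\qquad(q=e^{2\pi i\tau},\ y=\im\tau>0)\]
is modular of weight $n/2+d$.
The classical proof (see \cite{schoeneberg,shimura}) differentiates a Gaussian, applies Poisson summation and evaluates a Gauss sum.

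If $Q$ has signature $(n-1,1)$, one obtains a convergent series by inserting the factor $\sgn B(c_1,\ell)-\sgn B(c_2,\ell)$, where $B$ is the bilinear form of $Q$ and $c_1,c_2$ are suitable negative vectors.
This series is usually not modular.
For $d=0$, Zwegers \cite{zwegers} restored modularity by replacing the signs with values of the error function
\[E(z):=2\int_0^z e^{-\pi u^2}\,du.\]

In \cite{RZ} Roehrig and Zwegers find the modular completion for every homogeneous polynomial, and they show that certain sums of the completed series are almost holomorphic cusp forms.
To prove modularity they split the summand into pieces which are estimated separately, verify a second-order differential equation, and invoke the theorem of Vign\'eras \cite{vigneras}.
To treat the cusps they introduce theta series for all cosets of $\Z^n$ in the dual lattice, show that the coefficients in the transformation law under $\SL_2(\Z)$ are invariant under the automorphisms of $Q$, and cancel the error terms at every cusp.
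The later extension to signature $(m,m)$ in \cite{MS} also rests on the theorem of Vign\'eras.

Several of the ideas we use have appeared before.
For $d=0$ the completed series is known to be the integral of the Kudla--Millson theta form along the geodesic from $c_1$ to $c_2$; this is due to Kudla and Livinskyi (see \cite{kudla} and also \cite{FK}).
Funke and Millson \cite{FM} construct theta forms with polynomial coefficients by applying creation operators to a Gaussian, and Alexandrov and Pioline \cite{AP} apply such operators to error functions.
That cusp forms can be recognized by their growth near the real axis is classical in the holomorphic case (see \cite{BK} for a general version).

The purpose of this note is to show that the theorems of \cite{RZ} need only the tools of the positive definite case.
There are two simplifications.
First, the completion of \cite{RZ} is obtained from $E$ by $d$ creation operators, and hence by integration from a Gaussian and $d+1$ such operators.
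This one formula, \eqref{key} below, replaces the piecewise estimates, the differential equation and the analytic part of the theorem of Vign\'eras.
Second, the trivial bound $O(y^{-(n+d)/2})$ as $y\to0$ already forces the vanishing at all cusps, so the series for the cosets of the dual lattice and their transformation laws are not needed.
From \cite{RZ} we keep the argument that the error terms cancel, now for the lattice $\Z^n$ alone, and the argument for the independence of the base point.
Both are given in full, as is the classical computation of the character.

\section{Definitions and statement of the results}

We follow the notation of \cite{RZ}.
Throughout, $A$ is an even symmetric matrix of signature $(n-1,1)$, and
\[Q(v):=\tfrac12v^{\mathrm t}Av,\qquad B(u,v):=u^{\mathrm t}Av,\qquad
\Delta:=\Bigl(\frac{\partial}{\partial v}\Bigr)^{\mathrm t}A^{-1}\frac{\partial}{\partial v},\qquad
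\partial_w:=w^{\mathrm t}\frac{\partial}{\partial v}.\]
We fix one sheet $\Ce_Q$ of the hyperboloid $Q(c)=-1$, so that $B(c_1,c_2)<0$ for $c_1,c_2\in\Ce_Q$.
The elements of $\operatorname{GL}_n(\Z)$ that preserve $Q$ and $\Ce_Q$ form the group $\aut$.
We write $e(x):=e^{2\pi ix}$ and $k:=n/2+d$, and we define powers using arguments in $(-\pi,\pi]$.

\begin{definition}
For a homogeneous polynomial $f:\R^n\to\C$ of degree $d$ and $c\in\Ce_Q$, put $\widehat f:=e^{-\Delta/8\pi}f$ and
\[p^c[f](v):=\sum_{j=0}^d\frac{(-1)^j}{(4\pi)^jj!}\,E^{(j)}(B(c,v))\,\partial_c^j\widehat f(v).\]
For $c_1,c_2\in\Ce_Q$, the holomorphic, almost holomorphic and completed theta series are
\begin{align*}
\Theta^{c_1,c_2}[f](\tau)&:=\sum_{\ell\in\Z^n}\bigl\{\sgn B(c_1,\ell)-\sgn B(c_2,\ell)\bigr\}\,f(\ell)\,q^{Q(\ell)},\\
\widehat\Theta^{c_1,c_2}[f](\tau)&:=y^{-d/2}\sum_{\ell\in\Z^n}\bigl\{\sgn B(c_1,\ell)-\sgn B(c_2,\ell)\bigr\}\,\widehat f(y^{1/2}\ell)\,q^{Q(\ell)},\\
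\modtheta^{c_1,c_2}[f](\tau)&:=y^{-d/2}\sum_{\ell\in\Z^n}\bigl(p^{c_1}[f]-p^{c_2}[f]\bigr)(y^{1/2}\ell)\,q^{Q(\ell)}.
\end{align*}
\end{definition}

\begin{definition}
The level $N$ is the least positive integer for which $NA^{-1}$ is even.
For $\gamma=\mat abrs\in\Gamma_0(N)$ we define, in terms of the Kronecker symbol and $\varepsilon_s:=\bigl(\frac{-4}s\bigr)^{1/2}$,
\[\chi(\gamma):=\begin{cases}
\bigl(\frac Ds\bigr)&\text{with $D:=(-1)^{n/2}\det A$, if $n$ is even,}\\[2pt]
\bigl(\frac Ds\bigr)\bigl(\frac rs\bigr)\varepsilon_s^{-n}&\text{with $D:=2\det A$, if $n$ is odd.}
\end{cases}\]
\end{definition}

The following statements are Theorems 2.6 and 2.8 and Corollary 2.12 of \cite{RZ}.
The absolute convergence of the three series will be shown along the way.

\begin{theorem}\label{theo1}
For every $\gamma=\mat abrs\in\Gamma_0(N)$ we have
\[\modtheta^{c_1,c_2}[f](\gamma\tau)=\chi(\gamma)\,(r\tau+s)^k\,\modtheta^{c_1,c_2}[f](\tau).\]
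\end{theorem}

A function $F$ is \emph{almost holomorphic} if it is a polynomial in $1/y$ with holomorphic coefficients.
The coefficients are unique (apply $y^2\partial/\partial\overline\tau$ repeatedly), and the degree is called the \emph{depth}.
If $F$ also transforms as in Theorem \ref{theo1}, it is a \emph{cusp form} when, for each $\gamma=\mat abrs\in\SL_2(\Z)$, the Fourier expansion of $(r\tau+s)^{-k}F(\gamma\tau)$ contains only positive powers of $q$.

\begin{theorem}\label{theo2}
Suppose that finitely many homogeneous polynomials $f_i$ of degree $d$ and elements $g_i\in\aut$ satisfy $\sum_i(f_i-f_i\circ g_i)=0$.
Then for $c\in\Ce_Q$
\[\sum_i\modtheta^{c,g_ic}[f_i]=\sum_i\widehat\Theta^{c,g_ic}[f_i].\]
This function is independent of $c$, and it is an almost holomorphic cusp form on $\Gamma_0(N)$ with weight $k$, character $\chi$ and depth at most $d/2$.
\end{theorem}

\begin{corollary}\label{cor}
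If moreover $\Delta f_i=0$ for all $i$, then this function equals $\sum_i\Theta^{c,g_ic}[f_i]$ and is a holomorphic cusp form.
\end{corollary}

\begin{remark}\label{facts}
Apart from Poisson summation, we use the following textbook facts.

(a) For $\im z>0$ we have $\int_\R e^{\pi iz\xi^2}e(\pm\xi u)\,d\xi=(-iz)^{-1/2}e^{-\pi iu^2/z}$.

(b) For odd $s>0$, an integral quadratic form can be diagonalized modulo $s$, and $\sum_{x\bmod s}e(mx^2/s)=\bigl(\frac ms\bigr)\varepsilon_s\sqrt s$ if $\gcd(m,s)=1$.

(c) We have $D\equiv0,1\pmod4$, and $4\mid N$ if $n$ is odd.
For a non-zero integer $m\equiv0,1\pmod 4$, the symbol $\bigl(\frac m\cdot\bigr)$ has period $|m|$.
\end{remark}

\section{Proof of Theorems \ref{theo1} and \ref{theo2}, and Corollary \ref{cor}}

We begin by showing that the completion turns multiplication by a linear form into the creation operator
\[R_w:=B(w,\cdot)-\frac1{4\pi}\partial_w\qquad(w\in\R^n).\]

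\begin{lemma}\label{lemR}
For $W:=B(w,\cdot)$ we have $p^c[Wf]=R_w\,p^c[f]$.
\end{lemma}

\begin{proof}
The product rule gives $\Delta^j(Wf)=W\Delta^jf+2j\,\partial_w\Delta^{j-1}f$, and so $\widehat{Wf}=R_w\widehat f$.
Write $p^c[f]=\sum_{j\geq0}E_jh_j$ with $E_j:=(-4\pi)^{-j}E^{(j)}(B(c,\cdot))/j!$ and $h_j:=\partial_c^j\widehat f$, where $h_j=0$ for $j>d$.
Since
\[\partial_c^jR_w\widehat f=R_wh_j+jB(c,w)\,h_{j-1}\qquad\text{and}\qquad-\frac1{4\pi}\partial_wE_j=(j+1)B(c,w)\,E_{j+1},\]
both sides of the claim equal $\sum_{j\geq0}\bigl(E_jR_wh_j+(j+1)B(c,w)E_{j+1}h_j\bigr)$.
\end{proof}

Next we join $c(0)=c_2$ to $c(1)=c_1$ by a smooth path $c(t)$ in $\Ce_Q$.
For $c\in\Ce_Q$ the form $Q$ is positive definite on $c^\perp$, so there are linear coordinates $(\xi,\eta)\in\R^{n-1}\times\R$ in which
\begin{equation}\label{coord}
Q(v)=\tfrac12(|\xi|^2-\eta^2),\qquad B(c,v)^2=2\eta^2,\qquad|\det A|^{1/2}\,dv=d\xi\,d\eta.
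\end{equation}
Thus $Q+\frac12B(c,\cdot)^2$ is positive definite, and by compactness there is a $\delta>0$ with
\begin{equation}\label{major}
Q(v)+\tfrac12B(c(t),v)^2\geq\delta|v|^2\qquad(v\in\R^n,\ 0\leq t\leq1).
\end{equation}
If $\sgn B(c_1,v)\neq\sgn B(c_2,v)$, then $B(c(t),v)=0$ for some $t$, and hence $Q(v)\geq\delta|v|^2$.
So $\Theta^{c_1,c_2}[f]$ converges absolutely to a holomorphic function, and
\[\widehat\Theta^{c_1,c_2}[f]=\sum_{0\leq j\leq d/2}\frac{(-8\pi y)^{-j}}{j!}\,\Theta^{c_1,c_2}[\Delta^jf]\]
is almost holomorphic of depth at most $d/2$.

The completed series is $\sum_{\ell\in\Z^n}\varphi_\tau(\ell)$, where
\[\varphi_\tau(v):=y^{-d/2}\bigl(p^{c_1}[f]-p^{c_2}[f]\bigr)(y^{1/2}v)\,e(\tau Q(v)).\]
For $x\in\R$ and $s>0$ the definition gives
\begin{equation}\label{scale}
\varphi_{s^2\tau+x}(v/s)=s^{-d}\,e\bigl(xQ(v)/s^2\bigr)\,\varphi_\tau(v).
\end{equation}
We normalize the Fourier transform by $\Fo h(u):=|\det A|^{1/2}\int_{\R^n}h(v)\,e(-B(u,v))\,dv$.

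\begin{lemma}\label{lemF}
The function $\varphi_\tau$ is a Schwartz function, and $\Fo\varphi_\tau=\zeta\,\tau^{-k}\varphi_{-1/\tau}$ with $\zeta:=e\bigl((n-2)/8\bigr)$.
\end{lemma}

\begin{proof}
By linearity we may take $f=B(w_1,\cdot)\cdots B(w_d,\cdot)$, so that Lemma \ref{lemR} gives $p^c[f]=R_{w_1}\cdots R_{w_d}E(B(c,\cdot))$.
Along the path we have $B(c,\dot c)=0$, and therefore
\[\frac d{dt}E(B(c,v))=2B(\dot c,v)\,e^{-\pi B(c,v)^2}=2R_{\dot c}\,e^{-\pi B(c,v)^2}.\]
The substitution $h(v)\mapsto h(y^{1/2}v)\,e(\tau Q(v))$ carries the operator $y^{-1/2}R_w$ into
\[X_w^\tau:=\frac1{4\pi y}\bigl(2\pi i\,\overline\tau\,B(w,\cdot)-\partial_w\bigr),\]
because $2\pi i(\overline\tau-\tau)=4\pi y$.
Integrating over $t$, we obtain
\begin{equation}\label{key}
\varphi_\tau=2\int_0^1X^\tau_{w_1}\cdots X^\tau_{w_d}\,X^\tau_{\dot c(t)}\,G_\tau^{c(t)}\,dt,
\end{equation}
where $G^c_\tau(v):=y^{1/2}e^{-\pi yB(c,v)^2}e(\tau Q(v))$.
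Each $v$-derivative of the integrand is $G_\tau^{c(t)}$ times a polynomial whose coefficients are continuous in $t$.
By \eqref{major}, $\varphi_\tau$ is therefore a Schwartz function, and we may apply $\Fo$ under the integral sign.

In the coordinates \eqref{coord} we have $G^c_\tau=y^{1/2}e^{\pi i\tau|\xi|^2-\pi i\overline\tau\eta^2}$.
As $\im(-1/\tau)=y/|\tau|^2$, Remark \ref{facts}(a) gives
\[\Fo G^c_\tau=(-i\tau)^{-(n-1)/2}(i\overline\tau)^{-1/2}\,|\tau|\,G^c_{-1/\tau}=\zeta\,\tau^{1-n/2}\,G^c_{-1/\tau}.\]
Further, $\Fo$ turns $\partial_w$ into $2\pi iB(w,\cdot)$ and $2\pi iB(w,\cdot)$ into $-\partial_w$, so
\[\Fo X^\tau_w=\frac1{4\pi y}\bigl(-\overline\tau\,\partial_w-2\pi iB(w,\cdot)\bigr)\Fo=\tau^{-1}X_w^{-1/\tau}\Fo.\]
There are $d+1$ operators in \eqref{key}, so the total factor is $\zeta\,\tau^{1-n/2}\tau^{-d-1}=\zeta\,\tau^{-k}$.
\end{proof}

In particular the completed series converges absolutely.
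More precisely, the lemma at $\tau=i$ and \eqref{scale} give, uniformly in the upper half-plane,
\begin{equation}\label{trivial}
\bigl|\modtheta^{c_1,c_2}[f](\tau)\bigr|\ll y^{-d/2}\sum_{\ell\in\Z^n}(1+y^{1/2}|\ell|)^{-n-1}\ll y^{-d/2}\,(1+y^{-n/2}).
\end{equation}
Each operator in \eqref{key} reverses parity.
For even $d$ the function $\varphi_\tau$ is thus odd, and the completed series is zero.
Theorem \ref{theo1} now follows by the computation familiar from the definite case.

\begin{proof}[Proof of Theorem \ref{theo1}]
We write $\modtheta:=\modtheta^{c_1,c_2}[f]$ and first assume that $s$ is odd and positive.
We have $\gamma\tau=b/s+\sigma$, where $\sigma:=\tau/(s(r\tau+s))$ satisfies $-1/\sigma=-s^2/\tau-rs$.
Let $\lambda$ run through $\Z^n/s\Z^n$ and $\mu$ through $A^{-1}\Z^n$.
Poisson summation on $\lambda+s\Z^n$, Lemma \ref{lemF} and \eqref{scale} give
\begin{align*}
\modtheta(\gamma\tau)&=\sum_\lambda e\Bigl(\frac{bQ(\lambda)}s\Bigr)\sum_{\ell\in\lambda+s\Z^n}\varphi_\sigma(\ell)\\
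&=\frac{\zeta\,\sigma^{-k}}{s^n|\det A|^{1/2}}\sum_\mu\varphi_{-1/\sigma}(\mu/s)\sum_\lambda e\Bigl(\frac{bQ(\lambda)+B(\lambda,\mu)}s\Bigr)\\
&=\frac{\zeta\,\sigma^{-k}}{s^{n+d}|\det A|^{1/2}}\sum_\mu\varphi_{-1/\tau}(\mu)\sum_\lambda e\Bigl(\frac{bQ(\lambda)+B(\lambda,\mu)-rQ(\mu)}s\Bigr).
\end{align*}
From $N\mid r$ we get $r\mu\in\Z^n$ and $rQ(\mu)\in\Z$.
As $br\equiv-1\pmod s$, the last numerator is congruent to $bQ(\lambda-r\mu)$ modulo $s$, so the inner sum does not depend on $\mu$.
Also $\sigma^{-k}=s^k(r\tau+s)^k\tau^{-k}$, since $\sigma$ and $\tau$ both lie in the upper half-plane.
Comparing with the same formula for the identity matrix, we find
\[\modtheta(\gamma\tau)=\kappa\,(r\tau+s)^k\,\modtheta(\tau),\qquad\kappa:=s^{-n/2}\sum_\lambda e\bigl(bQ(\lambda)/s\bigr).\]
Since $NA^{-1}$ is integral, $\det A$ divides $N^n$ and so is prime to $s$.
Modulo $s$ we diagonalize $Q$ as $\sum m_jx_j^2$, where $\prod(2m_j)$ is $\det A$ times the square of a unit.
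Remark \ref{facts}(b) and $\bigl(\frac bs\bigr)=\bigl(\frac{-r}s\bigr)=\varepsilon_s^{-2}\bigl(\frac rs\bigr)$ then give
\[\kappa=\varepsilon_s^{n}\Bigl(\frac{2b}s\Bigr)^n\Bigl(\frac{\det A}s\Bigr)=\varepsilon_s^{-n}\Bigl(\frac{2r}s\Bigr)^n\Bigl(\frac{\det A}s\Bigr)=\chi(\gamma).\]

For an arbitrary $\gamma$ with $r\neq0$ we choose $m\in D\Z$ such that $s+mr$ is odd and positive.
This is possible because for even $s$ the numbers $r$, $N$ and $D$ are odd.
The matrix $\gamma\mat1m01$ is covered by the first case and has the same value of $\chi$ as $\gamma$, by Remark \ref{facts}(c).
Since $\modtheta$ has period $1$, the claim for $\gamma$ follows.
In the remaining case $(r,s)=(0,-1)$ we have $\chi(\gamma)(-1)^k=(-1)^{d+1}$ because $\det A<0$, and the claim holds because $\modtheta=0$ for even $d$.
\end{proof}

For the cusps we need nothing beyond the estimate \eqref{trivial}.

\begin{lemma}\label{lemcusp}
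Let $F$ be almost holomorphic of depth less than $d/2$ and transform as in Theorem \ref{theo1}.
If $|F(\tau)|\ll y^{-d/2}(1+y^{-n/2})$, then $F$ is a cusp form.
\end{lemma}

\begin{proof}
For $\gamma=\mat abrs\in\SL_2(\Z)$ let $F_\gamma(\tau):=(r\tau+s)^{-k}F(\gamma\tau)$.
This function is again almost holomorphic of depth less than $d/2$, because
\[1/\im(\gamma\tau)=(r\tau+s)^2/y-2ir(r\tau+s).\]
As $\gamma\mat1N01\gamma^{-1}\in\Gamma_0(N)$, the shift $\tau\mapsto\tau+N$ multiplies $F_\gamma$ by a fourth root of unity.
Hence $F_\gamma=\sum_{\nu\in\frac1{4N}\Z}a_\nu(1/y)\,q^\nu$ with polynomials $a_\nu$ of degree less than $d/2$.

For $0\leq x\leq4N$ and $y\to\infty$ we have $F_\gamma(x+iy)=O(y^{-d/2})$.
Indeed, for $r=0$ this is the hypothesis.
For $r\neq0$ we have $|r\tau+s|\asymp y$ and $\im(\gamma\tau)\asymp1/y$, so $|F_\gamma|\ll y^{-k}y^{(n+d)/2}=y^{-d/2}$.
Integrating against $e(-\nu x)$ gives
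\[a_\nu(1/y)\,e^{-2\pi\nu y}=O(y^{-d/2})\qquad(y\to\infty).\]
Since $\deg a_\nu<d/2$, this forces $a_\nu=0$ for $\nu\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Put $F:=\sum_i\modtheta^{c,g_ic}[f_i]$ and $\rho^c[f]:=p^c[f]-\sgn B(c,\cdot)\,\widehat f$.
We have $|E(z)-\sgn z|\leq e^{-\pi z^2}$, and $E^{(j)}(z)$ is a polynomial times $e^{-\pi z^2}$ for $j\geq1$.
So $|\rho^c[f](v)|$ is at most a polynomial times $e^{-\pi B(c,v)^2}$, and by \eqref{major} the series
\[\vartheta^c[f](\tau):=y^{-d/2}\sum_{\ell\in\Z^n}\rho^c[f](y^{1/2}\ell)\,q^{Q(\ell)}\]
converges absolutely.
An element $g\in\aut$ preserves $B$ and $\Delta$, so $p^{gc}[f](gv)=p^c[f\circ g](v)$, and the same holds for $\rho$.
The substitution $\ell\mapsto g\ell$ therefore gives $\vartheta^{gc}[f]=\vartheta^c[f\circ g]$ and $\modtheta^{gc,gc'}[f]=\modtheta^{c,c'}[f\circ g]$ for $c,c'\in\Ce_Q$.
All these series are linear in $f$, so the hypothesis yields
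\[F-\sum_i\widehat\Theta^{c,g_ic}[f_i]=\sum_i\bigl(\vartheta^c[f_i]-\vartheta^{g_ic}[f_i]\bigr)=\vartheta^c\Bigl[\sum_i(f_i-f_i\circ g_i)\Bigr]=0\]
and in the same way
\[F-\sum_i\modtheta^{c',g_ic'}[f_i]=\sum_i\bigl(\modtheta^{c,c'}[f_i]-\modtheta^{g_ic,g_ic'}[f_i]\bigr)=0.\]
Thus $F$ is almost holomorphic of depth at most $d/2$ and independent of $c$, and Theorem \ref{theo1} gives its transformation law.
If $d$ is even, then $F=0$.
If $d$ is odd, then the depth, being an integer, is less than $d/2$, and $F$ is a cusp form by \eqref{trivial} and Lemma \ref{lemcusp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\Delta f_i=0$, then $\widehat f_i=f_i$, and hence $\widehat\Theta^{c,g_ic}[f_i]=\Theta^{c,g_ic}[f_i]$.
\end{proof}

\section{An explicit example}

We close with the case $d=1$, which shows that the exponent $-d/2$ in \eqref{trivial} cannot be improved.
For a linear form $f$, Lemma \ref{lemR} reads
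\[p^c[f](v)=f(v)\,E(B(c,v))-\frac{f(c)}{2\pi}\,e^{-\pi B(c,v)^2}.\]
The term $\ell=0$ of $\modtheta^{c_1,c_2}[f]$ is therefore $f(c_2-c_1)/(2\pi\sqrt y)$, while the sum of the other terms decays rapidly as $y\to\infty$.

\begin{example}[{\cite[Example 4.3]{RZ}}]
Take $Q(v)=v_1^2+4v_2^2-2v_3^2$, which has level $16$, together with $c=(0,0,-1/\sqrt2)^{\mathrm t}$ and
\[g_1=\begin{pmatrix}1&0&0\\0&3&2\\0&4&3\end{pmatrix},\quad
g_2=\begin{pmatrix}3&0&4\\0&1&0\\2&0&3\end{pmatrix},\quad
f_1=v_3-2v_2,\quad f_2=v_1-v_3.\]
Then $f_1-f_1\circ g_1=2v_3=-(f_2-f_2\circ g_2)$.
The terms $\ell=0$ of the two completed series are $\pm1/(\pi\sqrt{2y})$, so neither series is almost holomorphic.
Their sum is $\Theta^{c,g_1c}[f_1]+\Theta^{c,g_2c}[f_2]$, which is holomorphic of weight $5/2$ on $\Gamma_0(16)$.
By \eqref{trivial} it is $O(y^{-1/2})$ at every cusp, and so it is a cusp form.
\end{example}

\end{document}
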